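\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{ctheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Strat}{\mathbf{Strat}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\sSetO}{\mathbf{sSet}^{\mathfrak O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sS}{\mathbf{sS}}
\newcommand{\Sing}{\operatorname{Sing}_s}
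\newcommand{\Hol}{\operatorname{HoLink}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}

\title{Quillen model structures for the topological\\ stratified homotopy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waas presented the homotopy theories of stratified spaces due to Douteau and Henriques, to Haine, and to Nand-Lal by left semi-model categories in which the classical examples of stratified spaces are bifibrant. These are not model categories. We show that each of them becomes a simplicial Quillen model category when one keeps only the cofibrations that have the stratified homotopy extension property. The underlying category, the weak equivalences and the cofibrant objects are unchanged, and fibrant objects remain fibrant. As a consequence, the stratified homotopy hypothesis is presented by a Quillen equivalence of model categories, given by stratified realization and Lurie's exit path construction. We also construct cofibrantly generated versions that retain any prescribed set of cofibrant objects. These results are sharp: no model structure with these weak equivalences has exactly Waas's fibrant objects, and no cofibrantly generated one retains all of his bifibrant objects.
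\end{abstract}

\section{Introduction}

Grothendieck's homotopy hypothesis predicts that spaces and $\infty$-groupoids have the same homotopy theory. Its best-known precise form is the following.

\begin{ctheorem}{HH}[\cite{Quillen}]
Geometric realization and the singular complex form a Quillen equivalence $\sSet\rightleftarrows\Top$.
\end{ctheorem}

Three features account for much of the usefulness of this statement.
\begin{enumerate}
\item Both sides are model categories.
\item The singular complex detects the weak equivalences between arbitrary spaces.
\item Manifolds and CW complexes are bifibrant, so their derived mapping spaces are the ordinary ones.
\end{enumerate}
The goal of this article is a stratified analogue with all three features.

For a stratified space, the singular complex is replaced by the simplicial set $\Sing$ of exit paths \cite[App.~A]{HA}. Ayala, Francis and Rozenblyum \cite{AFR} conjectured that exit paths embed a homotopy theory of topological stratified spaces fully faithfully into $\infty$-categories. Three choices of weak equivalences between poset-stratified spaces have been studied.
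\begin{enumerate}
\item Douteau \cite{DouTop} and Henriques \cite{Henriques} invert the maps that are isomorphisms on posets and weak equivalences on all generalized homotopy links.
\item Haine \cite{Haine} localizes further, and obtains $\infty$-categories with a conservative functor to a poset.
\item Nand-Lal \cite{NandLal} inverts all maps that $\Sing$ sends to Joyal equivalences.
\end{enumerate}
Waas \cite[Thms.~A and B]{Waas} presented each of these theories by a left \emph{semi}-model category in which, for example, Whitney stratified spaces are bifibrant. For the third theory he obtained a Quillen equivalence with $\sSetO$, the localization of the Joyal model structure presenting \emph{layered} $\infty$-categories, those whose endomorphisms are all invertible. This gives the second and third features, but not the first. In a left semi-model category, a map is only required to factor through an acyclic cofibration and a fibration when its source is cofibrant, and pushouts of acyclic cofibrations need not be acyclic. The original problem was stronger.

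\begin{question}[{see \cite[Question~1.0.3]{Waas}]{}}]
Are these classes of weak equivalences part of Quillen model structures in which the classical stratified spaces are bifibrant? Can the structures be simplicial, cartesian closed and cofibrantly generated? Can stratified realization and $\Sing$ form a Quillen equivalence?
\end{question}

The known model structures each give up part of this. Those of \cite{DouTop,Henriques} present the first theory, but cones on closed manifolds are generally not cofibrant in them. Nand-Lal's structure only lives on the spaces for which $\Sing$ is a quasi-category. General results of Bourke and Henry \cite{BH} replace a combinatorial semi-model category by a model category, but change the underlying category.

In \cite{Waas} the question is regarded as settled in the negative by a counterexample of Douteau and Waas \cite[App.~A]{DW}. That example shows that certain realized horn inclusions cannot be cofibrations. It thus restricts the cofibrations, but it does not restrict the cofibrant objects. We use this freedom to answer the question positively.

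\subsection{Content of this article}

Let $\bS$ be any of the six semi-model categories of \cite{Waas} (Recollection~\ref{rec:semi}). Its underlying category is either $\Top_P$, the spaces stratified over a fixed poset $P$, or $\Strat$, where the poset varies.

\begin{ctheorem}{A}[Theorem~\ref{thm:main}]\label{A}
The underlying category of $\bS$ carries a simplicial Quillen model structure $\bS_h$ with the weak equivalences of $\bS$, whose cofibrations are the cofibrations of $\bS$ that have the stratified homotopy extension property. Moreover:
\begin{enumerate}
\item $\bS_h$ and $\bS$ have the same cofibrant objects, and every fibration of $\bS$ is a fibration of $\bS_h$.
\item On $\Top_P$ the structure is left proper. On $\Strat$ it is cartesian closed, if one works with compactly generated or $\Delta$-generated spaces.
\end{enumerate}
\end{ctheorem}

In particular, everything shown to be bifibrant in \cite{Waas} is bifibrant in $\bS_h$. Write $\Strat^{\mathfrak c,\mathfrak r}$ for the structure presenting Nand-Lal's theory. We obtain a stratified homotopy hypothesis with all three features of Theorem HH.

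\begin{ctheorem}{B}[Theorem~\ref{thm:hh}]\label{B}
There is a model structure $\sSetO_h$ on simplicial sets, with the weak equivalences of $\sSetO$, in which every object is cofibrant and every layered quasi-category is fibrant. Stratified realization and $\Sing$ form a Quillen equivalence of model categories
\[
\sSetO_h\rightleftarrows\Strat^{\mathfrak c,\mathfrak r}_h,
\]
and both functors create weak equivalences.
\end{ctheorem}

The counterexample of \cite{DW} forces a change on the simplicial side. One may also keep $\sSetO$ and change the realization functor instead (Proposition~\ref{prop:modified}). The remaining properties in \cite[Thm.~A]{Waas} are cofibrant generation and right transfer.

\begin{ctheorem}{C}[Theorem~\ref{thm:cg}]\label{C}
For every set of cofibrant objects of $\bS$ there is a cofibrantly generated simplicial model structure, with the weak equivalences of $\bS$, in which these objects are cofibrant, every fibration of $\bS$ is a fibration, and part 2 of Theorem~\ref{A} holds.

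If the objects are realizations of cofibrant stratified simplicial sets, the structure can be chosen to be right-transferred along $\Sing$ from a Quillen equivalent combinatorial model structure on stratified simplicial sets.
\end{ctheorem}

This applies, for instance, to all second countable Whitney stratified spaces at once. Theorem~\ref{A} enlarges the class of fibrant objects, and Theorem~\ref{C} retains only a set of cofibrant ones. Neither can be avoided.

\begin{ctheorem}{D}[Theorem~\ref{thm:sharp}]\label{D}
Consider any model structure with the weak equivalences of $\bS$, on $\Strat$ or on $\Top_P$ with $P$ not discrete. Then some fibrant object is not fibrant in $\bS$. If the structure is cofibrantly generated, then some bifibrant object of $\bS$ is not cofibrant.
\end{ctheorem}

The counterexample of \cite{DW} rests on an exit path that enters and leaves an attached cell infinitely often. If cells are attached along mapping cylinders, such behavior has no effect on homotopy links, however wild the space is. We therefore make an arbitrary space fibrant by attaching, along a mapping cylinder, a fibrant replacement of its cofibrant replacement. The lifting properties are then reduced to those of $\bS$, using the fact that open subspaces of cofibrant spaces are cofibrant.

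We take Waas's theorems as input. The point-set techniques adapt those of Str{\o}m \cite{StromCof,StromHo} and Dold \cite{Dold}. Combining Serre-type and Hurewicz-type classes is in the spirit of Cole's mixed model structures \cite{Cole}, although Cole starts from two model structures and enlarges the cofibrations. Model structures on simplicial sets with fewer cofibrations were studied by Beke \cite{BekeFib}. We do not consider other classes of weak equivalences, and make no claim about left properness on $\Strat$.

\section{Preliminaries}

We fix notation and state the results of \cite{Waas} that we use.

\subsection{Poset-stratified spaces}

\begin{notation}
$\Top$ is the category of all spaces, of compactly generated spaces (without separation axiom), or of $\Delta$-generated spaces. In the last two cases, which are cartesian closed, all constructions are followed by the coreflection. This does not affect colimits, open subspaces, or products with compact polyhedra. We write $I=[0,1]$.
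\begin{itemize}
\item A \emph{stratified space} is a space $X$ with a continuous map to a poset $P_X$, whose closed sets are the downward closed ones. A morphism $f$ of $\Strat$ is a continuous map together with a compatible map of posets $P_f$. Colimits and finite limits are formed on spaces and posets separately.
\item $\Top_P\subset\Strat$ consists of the spaces over $P$ and the \emph{stratum-preserving} maps, those with $P_f=1_P$. A map of posets $g$ acts by composition $g_!$ and by pullback $g^*$.
\item For a flag $\J=[p_0\le\dots\le p_n]$, the stratified simplex $|\Delta^\J|$ sends a point $(x_0,\dots,x_n)$ to $\max\{p_k\mid x_k>0\}$. The flag is \emph{regular} if it has no repetitions. These simplices define the adjunction $|-|\dashv\Sing$ between stratified simplicial sets and stratified spaces.
\item An ordinary simplicial set is stratified over its universal map to a poset before being realized. From $\partial\Delta^n\to\Delta^n$ one obtains $|\partial\Delta^{[n]}|\to|\Delta^{[n]}|$.
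\item $X\times I$ is stratified through $X$, and $X^I$ is the space of paths that stay in one stratum. All homotopies are stratified, that is, defined using this cylinder. We write $\otimes$ and $\Map$ for the corresponding simplicial tensor and mapping spaces, and $\square$ for pushout products.
\end{itemize}
\end{notation}

\subsection{Homotopy theories of stratified objects}

\begin{recollection}[{\cite[\S3]{Waas}}]\label{rec:we}
A stratified map $f$ is a \emph{diagrammatic equivalence} if $\Map(|\Delta^{[n]}|,f)$ is a weak equivalence for all $n$. It is a \emph{categorical equivalence} if $\Sing f$ is a Joyal equivalence. Homotopy equivalences are diagrammatic equivalences, and diagrammatic equivalences are categorical. Both classes are stable under products with any object.

For a regular flag $\I$, let $\Hol_\I(X)$ be the space of stratum-preserving maps $|\Delta^\I|\to X$. These spaces form a diagram $\Hol(X)$. A stratum-preserving map $f$ is a diagrammatic equivalence exactly if $\Hol(f)$ is a pointwise weak equivalence. It is a categorical equivalence exactly if $\Hol(f)$ is a weak equivalence in a certain left Bousfield localization of the injective model structure, the one presenting d\'ecollages.
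\end{recollection}

\begin{recollection}[{\cite[\S\S4.2, 4.3]{Waas}}]\label{rec:semi}
There are six simplicial left semi-model categories, in which $\mathfrak d$ indicates diagrammatic and $\mathfrak c$ categorical equivalences. We mark their cofibrations and fibrations with the prefix q.
\begin{itemize}
\item In $\Top_P^{\mathfrak d}$ and $\Top_P^{\mathfrak c}$, the q-cofibrations are generated by the maps $|\partial\Delta^\J|\to|\Delta^\J|$.
\item In the \emph{poset-preserving} structures $\Strat^{\mathfrak d}$ and $\Strat^{\mathfrak c}$, weak equivalences must also be isomorphisms on posets. A map $i\colon A\to B$ is a q-cofibration exactly if $(P_i)_!A\to B$ is one in $\Top_{P_B}$.
\item In the \emph{refined} structures $\Strat^{\mathfrak d,\mathfrak r}$ and $\Strat^{\mathfrak c,\mathfrak r}$ there is no condition on posets. The q-cofibrations are generated by the maps $|\partial\Delta^{[n]}|\to|\Delta^{[n]}|$, and are in particular q-cofibrations of the poset-preserving structure. The q-fibrations are those of the poset-preserving structure.
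\end{itemize}
From now on $\bS$ is one of these, and $W$ is its class of weak equivalences. The following hold.
\begin{itemize}
\item[(S1)] Every map factors as a relative cell complex followed by an acyclic q-fibration. The acyclic q-fibrations are the maps with the right lifting property (RLP) against all q-cofibrations.
\item[(S2)] Every map with q-cofibrant source factors as an acyclic q-cofibration followed by a q-fibration. The q-fibrations have the RLP against acyclic q-cofibrations with q-cofibrant source.
\item[(S3)] If $Y\to X$ is a q-fibration, then $Y^I\to Y\times_XX^I$ is an acyclic q-fibration.
\item[(S4)] The q-cofibrations are stable under pushout products with $\partial\Delta^n\to\Delta^n$. On $\Strat$, with $\Top$ cartesian closed, they are stable under pushout products with each other.
\end{itemize}
Being retracts of relative cell complexes, q-cofibrations are closed embeddings.
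\end{recollection}

\begin{recollection}[{\cite[\S3.2, Thms.~A and B]{Waas}, \cite{WaasComb}}]\label{rec:simp}
Each $\bS$ is right-transferred from a combinatorial simplicial model category $\sS$ of stratified simplicial sets. The adjunctions $\sS\rightleftarrows\bS$ and $\sSetO\rightleftarrows\Strat^{\mathfrak c,\mathfrak r}$ given by $|-|\dashv\Sing$ are Quillen equivalences in which both functors create weak equivalences.

Outside the refined cases, all objects of $\sS$ are cofibrant. In the refined cases the cofibrant objects form a coreflective subcategory. The coreflection $X^{\mathfrak r}\to X$ is a weak equivalence, and $X^{\mathfrak r}$ is $X$ restratified by the components of its strata, ordered by edges.

There is also a topological refinement $X^{\mathfrak r}\to X$ \cite[\S5.3]{Waas}. It is natural and bijective on points, every map $|\Delta^{[n]}|\to X$ lifts along it, and $P_{X^{\mathfrak r}}$ is the universal poset under the simplicial set $\Sing X$. In particular, categorical equivalences induce isomorphisms of these posets.
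\end{recollection}

\section{Gluing stratified spaces}

This section contains the two topological facts behind Theorem~\ref{A}. Double mapping cylinders of arbitrary stratified spaces are homotopy invariant, and lifts defined on open subsets of a q-cofibrant space can be patched.

\subsection{The stratified homotopy extension property}

\begin{definition}
A stratified map $i\colon A\to B$ has the \emph{homotopy extension property} (HEP) if it has the left lifting property against $\mathrm{ev}_0\colon Y^I\to Y$ for all $Y$. It is an \emph{NDR map} if it is a closed embedding and there are a function $u\colon B\to I$ and a homotopy $h\colon B\times I\to B$, stationary on $A$, such that
\[
u^{-1}(0)=A,\qquad h_0=1_B,\qquad h_1(b)\in A\ \text{ whenever } u(b)<1.
\]
\end{definition}

\begin{recollection}
We need four classical facts (\cite{StromCof}, \cite[Ch.~6]{May}). Their proofs only concatenate and reparametrize given homotopies, so they apply unchanged to stratified homotopies.
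\begin{itemize}
\item[(H1)] A closed embedding has the HEP if and only if it is an NDR map.
\item[(H2)] If the pushout product of two NDR maps is a closed embedding, then it is an NDR map.
\item[(H3)] For every map $D\to X$, the end point map $D\times_XX^I\to X$ has the RLP against $B\times\{1\}\cup A\times I\to B\times I$, for every NDR map $A\to B$.
\item[(H4)] If one map of a span in $\Top_P$ has the HEP, the projection from the double mapping cylinder to the pushout is a homotopy equivalence.
\end{itemize}
\end{recollection}

We write $D(Y_1\leftarrow Y_0\to Y_2)=Y_1\cup(Y_0\times I)\cup Y_2$ for the double mapping cylinder in $\Top_P$. Its cylinder coordinate $t$ equals $0$ on $Y_1$ and $1$ on $Y_2$. The next proof uses the locality of homotopy links, familiar from \cite{Quinn,DW}.

\begin{proposition}\label{prop:glue}
The following hold in $\Top_P^{\mathfrak d}$ and $\Top_P^{\mathfrak c}$, for arbitrary spaces.
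\begin{enumerate}
\item If $Y_0\to Y_2$ is a weak equivalence, so is $Y_1\to D(Y_1\leftarrow Y_0\to Y_2)$.
\item If in addition one of the two maps of the span has the HEP, then $Y_1\to Y_1\cup_{Y_0}Y_2$ is a weak equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\I$ be a regular flag and $e_0$ the first vertex of $|\Delta^\I|$. For $U\subset X$ open, let $H_U\subset\Hol_\I(X)$ be the open set of those $\sigma$ with $\sigma(e_0)\in U$. The maps $y\mapsto e_0+\tau(y-e_0)$, for $0<\tau\le1$, preserve the strata of $|\Delta^\I|$. Precomposition with them preserves $H_U$ and $\Hol_\I(U)$. For small $\tau$ it moves any given compact subset of $H_U$ into $\Hol_\I(U)$. Hence $\Hol_\I(U)\to H_U$ is a weak equivalence.

If $X=U\cup V$ is an open cover, then $H_U$ and $H_V$ are an open cover of $\Hol_\I(X)$ with intersection $H_{U\cap V}$. Thus $\Hol$ sends the square of $U\cap V$, $U$, $V$ and $X$ to a pointwise homotopy pushout. This remains a homotopy pushout in every left Bousfield localization of the injective model structure.

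Apply this to the subsets $\{t<1\}$ and $\{t>0\}$ of the double mapping cylinder. They deformation retract onto $Y_1$ and $Y_2$, and their intersection is $Y_0\times(0,1)$. Part 1 follows by Recollection~\ref{rec:we}, and part 2 follows by (H4).
\end{proof}

\subsection{Open subspaces of cofibrant spaces}

\begin{lemma}\label{lem:open}
If $A\to B$ is a q-cofibration in $\Top_P$ and $U\subset B$ is open, then $U\cap A\to U$ is a q-cofibration. In particular, open subsets of $B\setminus A$ are q-cofibrant.
\end{lemma}

\begin{proof}
Restriction over an open subset of the target is compatible with pushouts, transfinite compositions and retracts. So we may assume that $A\to B$ is $|\partial\Delta^\J|\to|\Delta^\J|$. Like every open subset of a simplex, $U$ has a locally finite triangulation by affine simplices. Each of them meets $|\partial\Delta^\J|$ in a union of its faces, so $U\cap A$ is a subcomplex.

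Barycentric coordinates are non-negative, so a convex combination $\sum x_kv_k$ lies in the largest stratum that contains some $v_k$ with $x_k>0$. If we order the vertices of the triangulation compatibly with their strata, $U\cap A\to U$ therefore becomes the realization of an inclusion of stratified simplicial sets.
\end{proof}

\begin{lemma}\label{lem:patch}
In $\Top_P$, let $e\colon Y'\to Y$ be an acyclic q-fibration and $g\colon K\to Y$ a map with q-cofibrant source. Let $\tau\colon K\to I$ be continuous and let $c$ be a lift of $g$ over $\{\tau>0\}$. Then $g$ has a lift over $K$ that agrees with $c$ on $\{\tau\ge\frac12\}$.
\end{lemma}

\begin{proof}
Choose any lift $c_0$ of $g$. By Lemma~\ref{lem:open}, $\{\tau>0\}$ is q-cofibrant. By (S1) and (S4), there is a homotopy $G$ on this set from $c_0$ to $c$ through lifts of $g$. Let $\varphi\colon I\to I$ be $0$ on $[0,\frac14]$ and $1$ on $[\frac12,1]$. Take $c_0$ on $\{\tau<\frac14\}$ and $x\mapsto G(x,\varphi\tau(x))$ on $\{\tau>0\}$.
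\end{proof}

\section{Model categories of stratified spaces}

Let $C$ be the class of q-cofibrations of $\bS$ that have the HEP. By (H1), these are the q-cofibrations that are NDR maps. The class $C$ is closed under retracts, and it contains $\emptyset\to K$ for every q-cofibrant $K$.

\subsection{A recognition lemma and two factorizations}

\begin{lemma}\label{lem:rec}
Let $C'$ and $W'$ be classes of maps in a bicomplete category. Suppose that both are closed under retracts, that $W'$ satisfies two-out-of-three, and that every map factors
\begin{itemize}
\item[(a)] as a map in $C'$ followed by a map in $W'$ with the RLP against $C'$;
\item[(b)] as a map in $W'$ followed by a map with the RLP against $C'\cap W'$.
\end{itemize}
Then $C'$ and $W'$ are the cofibrations and weak equivalences of a model structure.
\end{lemma}

\begin{proof}
Define fibrations by the RLP against $C'\cap W'$. Applying (b), and then (a) to the first factor, gives a factorization into an acyclic cofibration and a fibration. If $p$ is an acyclic fibration, write $p=p'j$ as in (a). Then $j\in C'\cap W'$, so $p$ is a retract of $p'$ and has the RLP against $C'$.
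\end{proof}

For (a) we start from a variant of Str{\o}m's factorization \cite{StromHo}, which is proved in Appendix~\ref{app:strom}.

\begin{lemma}\label{lem:strom}
Every stratified map $A\to X$ factors as $A\xrightarrow{\iota}N\xrightarrow{\pi}X$ with the following properties.
\begin{enumerate}
\item $\pi$ is a stratum-preserving homotopy equivalence with the RLP against all NDR maps.
\item There are a function $t\colon N\to I$ with $t\iota=0$, a continuous map $\rho\colon\{t<1\}\to A$ with $\rho\iota=1_A$, and a homotopy $R\colon\{t<1\}\times I\to N$ from the inclusion to $\iota\rho$ that is stationary on $\iota(A)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:fac1}
Every map in $\bS$ factors as a map in $C$ followed by a weak equivalence with the RLP against $C$.
\end{proposition}

\begin{proof}
Factor the map as in Lemma~\ref{lem:strom}. By (S1), write $\iota=ej$ with $j\colon A\to Z$ a relative cell complex and $e\colon Z\to N$ an acyclic q-fibration. Then $\pi e$ is a weak equivalence with the RLP against $C$. It remains to show that $j$ is an NDR map. We use two properties of $e$.
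\begin{itemize}
\item[(i)] If $e(z)$ and $e(z')$ are joined by a path within a stratum, then $z$ and $z'$ lie in the same stratum.
\item[(ii)] The map $Z\to P_e^*N$ in $\Top_{P_Z}$ has the RLP against $|\partial\Delta^\J|\to|\Delta^\J|$ for all simplices of positive dimension.
\end{itemize}
Outside the refined cases $P_e$ is an isomorphism, and both are clear. In the refined cases, (i) follows by lifting the path and its reverse against $|\partial\Delta^{[1]}|\to|\Delta^{[1]}|$. For (ii), lift against $|\partial\Delta^{[n]}|\to|\Delta^{[n]}|$. The flag of the lift is $\J$, since all vertices lie in the boundary.

Let $U=\{te<1\}\subset Z$, and stratify $A$ and $U$ over $P_Z$. By (i), the map $j\rho e\colon U\to Z$ is stratum-preserving. By Lemma~\ref{lem:open}, $A\to U$ is a q-cofibration. Hence
\[
U\times\partial I\cup A\times I\longrightarrow U\times I
\]
is a retract of a relative cell complex whose cells have positive dimension. By (ii), the homotopy $R(e(z),s)$ lifts to a homotopy $G\colon U\times I\to Z$ from the inclusion to $j\rho e$ that is stationary on $A$.

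Extending cell by cell, choose $v\colon Z\to I$ with $v^{-1}(0)=A$. Let $\varphi\colon I\to I$ be $1$ on $[0,\frac13]$ and $0$ on $[\frac23,1]$. Then
\[
u(z)=\min\{1,\,v(z)+3te(z)\},\qquad
h(z,s)=\begin{cases}G(z,\,s\,\varphi(te(z))),& te(z)<1,\\ z,& te(z)>\frac23,\end{cases}
\]
exhibit $j$ as an NDR map.
\end{proof}

We turn to (b). Call a map \emph{flexible} if it has the RLP against $B\times\{1\}\cup A\times I\to B\times I$ for every $A\to B$ in $C$. A lifting problem between a map in $C$ and a flexible map is solvable as soon as it is homotopic, through lifting problems, to a solvable one. By (S3), q-fibrations are flexible.

The next proposition removes the cofibrancy hypothesis from the lifting axiom.

\begin{proposition}\label{prop:crit}
Suppose that $\bS$ is not one of the refined structures. Let $p\colon Y\to X$ be flexible, with the RLP against the maps in $C\cap W$ that have q-cofibrant source. Then $p$ has the RLP against all of $C\cap W$. In particular, this holds for q-fibrations.
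\end{proposition}

\begin{proof}
Let $i\colon A\to B$ be in $C\cap W$, with NDR data $(u,h)$. By (S1), choose an acyclic q-fibration $e\colon A'\to A$ with q-cofibrant source, and factor $ie$ as a q-cofibration $i'\colon A'\to B'$ followed by an acyclic q-fibration $e'\colon B'\to B$. All these maps are weak equivalences, so we may regard them as lying in one category $\Top_P$.

Let $M=D(A'=A'\to B')$ be the mapping cylinder of $i'$. The inclusion $A'\to M$ is in $C\cap W$ and has q-cofibrant source. Hence $p$ has the RLP against its pushout
\[
A\longrightarrow D:=D(A\leftarrow A'\to B').
\]
Let $r\colon D\to B$ be induced by $i$ and $e'$. We construct $s\colon B\to D$ under $A$ with $rs=h_1$.

By Lemma~\ref{lem:open}, the sets $\{0<u<1\}$ and $\{u>0\}$ are q-cofibrant. Lift $h_1\colon\{0<u<1\}\to A$ to a map $c$ into $A'$. By Lemma~\ref{lem:patch} with $\tau=1-u$, there is a lift $d\colon\{u>0\}\to B'$ of $h_1$ that equals $i'c$ where $u\le\frac12$. Put
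\[
s(b)=\begin{cases}
h_1(b)\in A,& u(b)\le\frac14,\\
[c(b),\,4u(b)-1],& \frac14\le u(b)\le\frac12,\\
d(b)\in B',& u(b)\ge\frac12.
\end{cases}
\]
The formulas agree on overlaps, $s$ is the identity on $A$, and $rs=h_1$.

Now let $(\alpha\colon A\to Y,\ \beta\colon B\to X)$ be a lifting problem for $i$. The problem $(\alpha,\beta r)$ for $A\to D$ has a solution $\ell$, and $\ell s$ solves $(\alpha,\beta h_1)$. The problems $(\alpha,\beta h_t)$ form a homotopy, so $(\alpha,\beta)$ is solvable.
\end{proof}

\begin{proposition}\label{prop:fac2}
Suppose that $\bS$ is not one of the refined structures. Then every map $f\colon A\to X$ factors as a weak equivalence followed by a map with the RLP against $C\cap W$.
\end{proposition}

\begin{proof}
Choose an acyclic q-fibration $e\colon A'\to A$ with q-cofibrant source. By (S2), factor $fe$ as an acyclic q-cofibration $A'\to F$ followed by a q-fibration $F\to X$. We may regard $A'$ and $F$ as stratified over $P_A$. Let $D=D(A\leftarrow A'\to F)$, with the induced map to $X$, and consider
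\[
A\longrightarrow D\longrightarrow Y:=D\times_XX^I\xrightarrow{\ p\ }X.
\]
The first map is a weak equivalence by Proposition~\ref{prop:glue}. The second is the inclusion of a deformation retract, and $p$ is flexible by (H3).

We claim that every map $g\colon K\to D$ with q-cofibrant source is homotopic to a map into $F$. Replacing $K$ by $(P_g)_!K$, we may assume that $g$ is stratum-preserving. Put $\tau=tg$, and let $\rho\colon\{t<1\}\to A$ be the cylinder projection. Over $\{0<\tau<1\}$, the $A'$-coordinate of $g$ lifts $\rho g$ along $e$. By Lemmas~\ref{lem:open} and~\ref{lem:patch}, there is a lift $c\colon\{\tau<1\}\to A'$ of $\rho g$ that equals this coordinate where $\tau\ge\frac12$.

Let $M=D(A'=A'\to F)$. We write $\theta$ for the function $t\mapsto\max\{0,2t-1\}$, and also for the self-maps it induces on $D$ and $M$. The subsets $\{t>0\}$ of $D$ and $M$ coincide. So we can define $g'\colon K\to M$ as $\theta g$ on $\{\tau>\frac12\}$ and as $[c,\theta\tau]$ on $\{\tau<1\}$. Its composite with $M\to D$ is $\theta g$, which is homotopic to $g$. Since $M$ deformation retracts onto $F$, the claim follows.

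Let $(\alpha,\beta)$ be a lifting problem for $p$ against a map $K\to K'$ in $C\cap W$ with q-cofibrant source. By the claim, $\alpha$ is homotopic to a map $\alpha'$ into $F\subset Y$. The HEP extends this to a homotopy of lifting problems, ending at some $(\alpha',\beta')$. The latter is solvable because $F\to X$ is a q-fibration. Hence $(\alpha,\beta)$ is solvable, and Proposition~\ref{prop:crit} applies to $p$.
\end{proof}

\subsection{Model structures on $\Top_P$ and $\Strat$}

The refined cases reduce to the poset-preserving ones.

\begin{lemma}\label{lem:refined}
In the refined structures, every acyclic q-cofibration $i\colon A\to B$ is an isomorphism on posets.
\end{lemma}

\begin{proof}
Let $\hat B=A\cup_{A^{\mathfrak r}}B^{\mathfrak r}$. As $i$ is a categorical equivalence, $A^{\mathfrak r}\to B^{\mathfrak r}$ is an isomorphism on posets, and hence so is $A\to\hat B$.

The map $\hat B\to B$ is bijective on points, and every $|\Delta^{[n]}|\to B$ lifts along it, through $B^{\mathfrak r}$. Since $|\partial\Delta^{[n]}|$ has no empty strata, a map out of it is determined on points. So the lift extends any given lift of the boundary. Thus $\hat B\to B$ is an acyclic q-fibration and has a section under $A$. It follows that $P_i$ is a retract of the isomorphism $P_A\to P_{\hat B}$.
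\end{proof}

\begin{theorem}\label{thm:main}
The classes $C$ and $W$ are the cofibrations and weak equivalences of a simplicial model structure $\bS_h$. Its cofibrant objects are the q-cofibrant ones, and every q-fibration is a fibration. On $\Top_P$ it is left proper. On $\Strat$ it is cartesian closed if $\Top$ is.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:rec}. Condition (a) is Proposition~\ref{prop:fac1}. Outside the refined cases, (b) is Proposition~\ref{prop:fac2}, and q-fibrations are fibrations by Proposition~\ref{prop:crit}. Passing from a poset-preserving structure to the refined one enlarges $W$ and, by Lemma~\ref{lem:refined}, does not enlarge $C\cap W$. So both statements carry over. The cofibrant objects are as claimed because $\emptyset\to K$ always has the HEP. Left properness on $\Top_P$ follows from Proposition~\ref{prop:glue}.

It remains to check the pushout product axioms. Let $i\colon A\to B$ be in $C$. Let $j\colon S\to T$ be the ordinary realization of a boundary or horn inclusion, or, in the cartesian closed case, a map in $C$. (On $\Strat$, an ordinary realization is stratified by its components, so that the product with it is the tensor.) By (S4) and (H2), $i\square j\in C$.

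Suppose that $i\in W$. Then $P_i$ is an isomorphism. Replacing $S$ by $(P_j)_!S$ therefore does not change $i\square j$, and it puts all four products over one poset. The map $A\times S\to B\times S$ is a weak equivalence. It has the HEP, since $-\times S$ is a left adjoint that commutes with cylinders. By Proposition~\ref{prop:glue}, its pushout
\[
A\times T\longrightarrow A\times T\cup_{A\times S}B\times S
\]
is a weak equivalence. So is $A\times T\to B\times T$, and hence so is $i\square j$. The argument for acyclic $j$ is symmetric. Finally, the terminal object of $\Strat$ is cofibrant.
\end{proof}

\subsection{The stratified homotopy hypothesis}

We now restrict the cofibrations on the simplicial side as well.

\begin{theorem}\label{thm:hh}
Let $\mathbf N=\sS$, or let $\mathbf N=\sSetO$ and $\bS=\Strat^{\mathfrak c,\mathfrak r}$. There is a model structure $\mathbf N_h$ with the weak equivalences and cofibrant objects of $\mathbf N$, in which every fibration of $\mathbf N$ is a fibration, such that
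\[
|-|\colon\mathbf N_h\rightleftarrows\bS_h\colon\Sing
\]
is a Quillen equivalence. Both functors create weak equivalences.
\end{theorem}

\begin{proof}
For $\mathbf N=\sS$, let $\mathcal G$ be the set of maps $\partial\Delta^n\to\Delta^n$. For $\mathbf N=\sSetO$, let $\otimes$ be the product and $\mathcal G=\{\emptyset\to\Delta^0,\ \{0,1\}\to E\}$, where $E$ is the nerve of the contractible groupoid on two objects. Let $\Gamma$ be the coreflection onto the cofibrant objects of $\mathbf N$. It is the identity or the refinement, and it preserves filtered colimits.

Let $\mathcal R$ be the class of maps with the RLP against $K\otimes g$ for all cofibrant $K$ and all $g\in\mathcal G$. Let $C'$ be the class of maps with the left lifting property against $\mathcal R$. Each $K\otimes g$ is a cofibration between cofibrant objects of $\mathbf N$. Hence $C'$ consists of cofibrations of $\mathbf N$, and it contains $\emptyset\to K$ for every cofibrant $K$. If $p\in\mathcal R$, then $\Gamma p\in\mathcal R$. Lifting twice shows that $\Gamma p$ has a section which is a homotopy inverse for the cylinder $\otimes\Delta^1$, respectively $\times E$. So $\mathcal R$ consists of weak equivalences.

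We next factor a map $A\to X$ through $C'$ and $\mathcal R$. As $K$ ranges over a proper class, we use the algebraic small object argument, as in \cite{BR,BG}. For $g\colon S\to T$ and $p\colon Y\to X$, lifting problems for $K\otimes g$ against $p$ are maps
\[
K\longrightarrow M_g(p):=\Gamma(Y^S\times_{X^S}X^T).
\]
Call a choice of solutions to all of them, natural in $K$, a \emph{structure} on $p$. It amounts to one solution of the universal problem for each $g$. Thus $p$ admits a structure exactly if $p\in\mathcal R$. Structured maps to $X$ are the algebras for the accessible pointed endofunctor of $\mathbf N_{/X}$ that attaches the objects $M_g(p)\otimes T$ along $M_g(p)\otimes S$. Free algebras therefore exist \cite{Kelly}. Let $A\to Z\to X$ be the free one on $A\to X$.

To see that $A\to Z$ lies in $C'$, pull back a given lifting problem to $Z$. This gives $Z'\to Z$ in $\mathcal R$ and a lift $A\to Z'$. Choose a structure on $Z'\to Z$. Lifting in two stages defines a structure on $Z'\to X$ that is preserved by $Z'\to Z$. By freeness, $A\to Z'$ extends to a structure-preserving map $Z\to Z'$, and the composite $Z\to Z$ is the identity. This solves the lifting problem.

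We have verified (a) of Lemma~\ref{lem:rec}, and the factorizations of $\mathbf N$ give (b). We obtain $\mathbf N_h$, with the stated cofibrant objects and fibrations.

The realization of $K\otimes g$ is the compactly generated product of $|K|$ with a CW pair, and its target is stratified through $|K|$. So it has the HEP. By adjunction, $\Sing(Y^I\to Y)\in\mathcal R$ for all $Y$, and thus realizations of maps in $C'$ have the HEP. They are also q-cofibrations, so they lie in $C$. The remaining assertions only involve weak equivalences and hold by Recollection~\ref{rec:simp}.
\end{proof}

Alternatively, one may keep all monomorphisms as cofibrations. For the diagrammatic theory over a fixed poset, Douteau \cite{DouKQ} obtained an equivalence of this kind by subdivision.

\begin{proposition}\label{prop:modified}
There is a left Quillen equivalence $L\colon\sSetO\to\Strat_h^{\mathfrak c,\mathfrak r}$ with a natural weak equivalence $L\to|-|$.
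\end{proposition}

\begin{proof}
Take a Reedy cofibrant replacement of the cosimplicial object $|\Delta^{[\bullet]}|$ in $\Strat_h^{\mathfrak c,\mathfrak r}$, and let $L$ be its extension by colimits. Then $L$ sends monomorphisms into $C$. Both $L$ and $|-|$ preserve colimits and send monomorphisms to q-cofibrations between q-cofibrant objects. The map $L\to|-|$ is a weak equivalence on simplices, so by skeletal induction it is one on all simplicial sets. Hence $L$ preserves weak equivalences and induces the same equivalence of homotopy categories as $|-|$.
\end{proof}

\subsection{Cofibrantly generated model structures}

Call a set $\K$ of q-cofibrant objects \emph{sufficient} if it contains
\begin{itemize}
\item the simplices $|\Delta^\I|$ of all regular flags, in the case of $\Top_P$;
\item the simplices $|\Delta^{[n]}|$, in the case of $\Strat$;
\item also the empty spaces over $[0]$ and $[1]$, in the poset-preserving cases.
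\end{itemize}
Sufficient sets of cofibrant objects of $\sS$ are defined in the same way. Any set of cofibrant objects can be enlarged to a sufficient one. In the cartesian closed case it can also be closed under binary products, which realization preserves. Theorem~\ref{C} is therefore a consequence of the following.

\begin{theorem}\label{thm:cg}
Let $\K$ be sufficient. There is a cofibrantly generated simplicial model structure $\bS_\K$ with weak equivalences $W$ and generating cofibrations
\[
\mathbb I=\{K\otimes\partial\Delta^n\to K\otimes\Delta^n\mid K\in\K,\ n\ge0\}.
\]
Every q-fibration is a fibration. On $\Top_P$ the structure is left proper. On $\Strat$ it is cartesian closed if $\Top$ is and $\K$ is closed under binary products.

If $\K=|\K_0|$ for a sufficient set $\K_0$ in $\sS$, then $\bS_\K$ is right-transferred from a combinatorial model structure with the weak equivalences of $\sS$, and $|-|\dashv\Sing$ is a Quillen equivalence between the two.
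\end{theorem}

We follow Smith's argument \cite{BekeSmith}. Since $\Top$ need not be locally presentable, we verify the solution set condition by hand. The \emph{size} of an arrow is the number of points (or simplices) and poset elements in its source and target. A \emph{subarrow} is a restriction to subspaces and, in $\Strat$, to full subposets.

\begin{lemma}\label{lem:sol}
There are arbitrarily large cardinals $\lambda$ such that, for every $w\in W$, each subarrow of size at most $\lambda$ is contained in a subarrow of size at most $\lambda$ that belongs to $W$.
\end{lemma}

\begin{proof}
The weak equivalences of $\sS$ form an accessible, accessibly embedded subcategory of the arrow category \cite[\S A.2.6]{HTT}. Choose a regular $\mu>2^{\aleph_0}$ and any large $\nu\ge\mu$ such that they are closed under $\mu$-directed colimits, and each is a $\mu$-directed colimit of weak equivalences of size at most $\nu$. Put $\lambda=2^\nu$, so that $\lambda^\mu=\lambda$. Then every map from an arrow of size at most $\lambda$ to a weak equivalence factors through a weak equivalence of size at most $\lambda$. Also, $\Sing$ preserves this bound on size.

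Starting from the given subarrow $w_0$, we build an increasing chain $(w_\alpha)_{\alpha\le\mu}$ of subarrows of size at most $\lambda$, taking unions at limit ordinals. Given $w_\alpha$, factor $\Sing w_\alpha\to\Sing w$ through a weak equivalence $v_\alpha$ of size at most $\lambda$. Choose $w_{\alpha+1}$ so that $v_\alpha$ maps into $\Sing w_{\alpha+1}$. The image of a simplex has fewer than $\mu$ points, so
\[
\Sing w_\mu=\operatorname*{colim}_{\alpha<\mu}\Sing w_\alpha=\operatorname*{colim}_{\alpha<\mu}v_\alpha.
\]
This is a weak equivalence, and hence $w_\mu\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cg}]
By Theorem~\ref{thm:main}, $\mathbb I\subset C$. Every stratified space is small relative to maps that are embeddings on underlying spaces (compare \cite[Lem.~2.4.1]{Hovey}). So every set of maps in $C$ permits the small object argument.

An $\mathbb I$-injective map induces trivial Kan fibrations on $\Map(K,-)$ for all $K\in\K$. Testing on simplices shows that it is a diagrammatic equivalence. In the poset-preserving cases, testing on the two empty spaces shows that it is an isomorphism on posets. Thus it lies in $W$.

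Choose $\lambda$ as in Lemma~\ref{lem:sol}, larger than the sizes of the maps in $\mathbb I$. Up to isomorphism there is only a set of squares from a map $A\to B$ in $\mathbb I$ to a weak equivalence $Y\to X$ of size at most $\lambda$. For each one, factor $Y\cup_AB\to X$ as a relative $\mathbb I$-cell complex $Y\cup_AB\to Z$ followed by an $\mathbb I$-injective map. Let $\mathbb J$ be the set of the resulting maps $Y\to Z$.

These maps are relative $\mathbb I$-cell complexes and weak equivalences, so they are acyclic cofibrations of $\bS_h$. Hence relative $\mathbb J$-cell complexes are weak equivalences, and q-fibrations are $\mathbb J$-injective. By Lemma~\ref{lem:sol}, every square from a map in $\mathbb I$ to a weak equivalence factors through a map in $\mathbb J$. So $\mathbb J$-injective weak equivalences are $\mathbb I$-injective. The recognition theorem \cite[Thm.~2.1.19]{Hovey} now gives $\bS_\K$.

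Its cofibrations lie in $C$, so left properness and the acyclicity of pushout products are inherited from $\bS_h$. That pushout products are cofibrations is checked on generators, where $(K\otimes g)\square(K'\otimes g')=(K\times K')\otimes(g\square g')$, and similarly for the tensor.

Finally, let $\K=|\K_0|$, and define $\mathbb I_0$ from $\K_0$ as above, so that $\mathbb I=|\mathbb I_0|$. Diagrammatic equivalences between arbitrary stratified simplicial sets are detected by simplicial homotopy links \cite[Thm.~1.3]{DW}. Hence every $\mathbb I_0$-injective map $p$ is a weak equivalence of $\sS$. In the refined cases one applies this to $p^{\mathfrak r}$. That map is an isomorphism on posets, because the refined poset is determined by $\pi_0\Map(\Delta^{[n]},-)$ for $n=0,1$.

The $\mathbb I_0$-cofibrations are cofibrations of $\sS$, so the acyclic ones are stable under pushout and transfinite composition. Smith's theorem \cite[Thm.~1.7]{BekeSmith} gives a combinatorial model structure, with generating acyclic cofibrations $\mathbb J_0$, say. The maps in $|\mathbb J_0|$ are acyclic cofibrations of $\bS_\K$. By adjunction, $|\mathbb J_0|$-injective weak equivalences are $\mathbb I$-injective. So $|\mathbb J_0|$ may replace $\mathbb J$ in the recognition theorem, which shows that $\Sing$ creates the fibrations. The adjunction is a Quillen equivalence by Recollection~\ref{rec:simp}.
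\end{proof}

\section{(Co)fibrant stratified spaces}

We first identify the bifibrant objects of $\bS_h$, and then show that the differences between $\bS_h$ and $\bS$ are forced.

\subsection{Bifibrant stratified spaces}

\begin{proposition}
A q-cofibrant space is fibrant in $\bS_h$ if and only if it is homotopy equivalent to a q-bifibrant space.
\end{proposition}

\begin{proof}
If $Y$ is bifibrant in $\bS_h$, its q-fibrant replacement is a weak equivalence between bifibrant objects of the simplicial model category $\bS_h$. Hence it is a homotopy equivalence. Conversely, if $Y$ is homotopy equivalent to a fibrant object, maps into $Y$ extend along acyclic cofibrations up to homotopy. By the HEP they extend strictly.
\end{proof}

\begin{example}
Whitney stratified spaces and PL pseudomanifolds, stratified by the components of their strata, are triangulable and q-bifibrant \cite[\S5.4]{Waas}. They are therefore bifibrant in $\bS_h$. The second countable ones form a set up to isomorphism, so they are all bifibrant in a single right-transferred structure $\bS_\K$.

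At the other extreme, the smallest sufficient set for $\Top_P^{\mathfrak d}$ gives the model structure of \cite{DouTop,Henriques}, which is thus left proper.
\end{example}

\subsection{Obstructions to keeping all (co)fibrant objects}

We work in $\Top_P$ with two chosen elements $p_0<p_1$, or in $\Strat$ with the poset $\{p_0<p_1\}$. The two strata are called \emph{lower} and \emph{upper}. An \emph{exit path} starts in the lower stratum and lies in the upper one at all later times. For a nonempty space $L$, let $c(L)=(L\times I)/(L\times\{0\})$, with the cone point as its lower stratum.

\begin{theorem}\label{thm:sharp}
Consider a model structure whose weak equivalences include the stratum-preserving homotopy equivalences and are all categorical equivalences. Then:
\begin{enumerate}
\item The inclusion $c(*)\to c(S^1)$ is not a cofibration.
\item If the structure is cofibrantly generated, then $c(\bigvee_\lambda S^1)$ is not cofibrant for some cardinal $\lambda$.
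\item Some fibrant object is not q-fibrant, even for the diagrammatic structures.
\end{enumerate}
\end{theorem}

The cones in part 2 are q-bifibrant. Indeed, they are realizations of refined stratified simplicial sets. A horn in such a cone lies in the cone on a finite wedge, which is conically stratified, so it can be filled by \cite[Thm.~A.6.4]{HA} (see \cite[Lem.~5.1.1]{Waas}). Thus Theorem~\ref{thm:sharp} implies Theorem~\ref{D}. The proof develops the idea of oscillating exit paths from \cite[App.~A]{DW}.

\begin{lemma}\label{lem:exit}
Let $f\colon X\to Y$ be a categorical equivalence, where $X$ has only a lower and an upper stratum and contains an exit path. Then $Y$ has exactly two nonempty strata, and each exit path in $Y$ is homotopic through exit paths to the image of one in $X$.
\end{lemma}

\begin{proof}
The map $\Sing f$ induces an equivalence of fundamental categories. In these categories, a morphism is invertible exactly if its ends lie in one stratum. Hence the two strata of $X$ map to distinct strata, and these cover $Y$.

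A morphism from the lower to the upper stratum is a word in edges with exactly one exit path. The homotopy class of this path is unchanged by the relations coming from $2$-simplices, and by composition with isomorphisms. Up to such composition, every morphism of $Y$ comes from $X$.
\end{proof}

\begin{construction}\label{con:ex}
Let $D^2\subset\mathbb C$ be the unit disc. Let $B$ be the quotient of $D^2\times I$ by $(z,0)\sim(z',0)$ for $|z|=|z'|$. It is compact and metrizable. Its lower stratum is the image of $D^2\times\{0\}$, an interval. For $L\subset D^2$, let $B(L)$ be the image of $L\times I$. We identify
\[
B(\{1\})=c(*),\qquad B(S^1)=c(S^1),
\]
and denote the cone point by $a$. We call $B(\{0\})$ the \emph{axis}, and put $B_0=B([-1,1])$.

Scaling $z$ deformation retracts both $B$ and $B_0$ onto the axis, which is a copy of $c(*)$. Every stratum-preserving self-map of $c(*)$ is homotopic to the identity. So the inclusions $c(*)\subset B_0\subset B$ are homotopy equivalences.

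The \emph{ladder} $X$ is $c(*)=I$ with a circle $C_n$ attached at $1/n$ for each $n\ge2$. We topologize it as a compact subset of the plane in which the circles are disjoint and converge to $a=0$. Its lower stratum is $\{a\}$. It is metrizable and locally path connected, hence $\Delta$-generated.

Let $\gamma$ be the following exit path in $X\cup_{c(*)}c(S^1)$, described from its end point. It runs down $c(*)$, and at each height $1/n$ it goes once around $C_n$ and then once around $S^1\times\{1/n\}$, always in the same direction.
\end{construction}

\begin{lemma}\label{lem:gamma}
In $X\cup_{c(*)}B$, the path $\gamma$ is not homotopic through exit paths to a path in $X$.
\end{lemma}

The proof is in Appendix~\ref{app:gamma}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Part 1.} Suppose that $c(*)\to c(S^1)$ is a cofibration. Factor $c(S^1)\to B$ as a cofibration $c(S^1)\to T$ followed by a weak equivalence. Then $c(*)\to T$ is an acyclic cofibration, so $X\to X\cup_{c(*)}T$ is a categorical equivalence. By Lemma~\ref{lem:exit}, the image of $\gamma$ in $X\cup_{c(*)}T$ is homotopic to a path from $X$. Mapping this homotopy to $X\cup_{c(*)}B$ contradicts Lemma~\ref{lem:gamma}.

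\emph{Part 2.} Let $\mathbb I$ be a set of generating cofibrations. Choose a regular $\lambda>2^{\aleph_0}$ that exceeds the cardinalities of their targets, and such that their sources are $\lambda$-small relative to $\mathbb I$-cell complexes. For $\alpha\le\lambda$ put $Y_\alpha=c(\bigvee_\alpha S^1)$, so that $Y_0=c(*)$.

We construct a chain of maps $r_\alpha\colon Z_\alpha\to Y_\alpha$. Start with $Z_0=\emptyset$ and take colimits at limit ordinals. At successors, factor $Z_\alpha\to Y_{\alpha+1}$ as a relative $\mathbb I$-cell complex $Z_\alpha\to Z_{\alpha+1}$ followed by an $\mathbb I$-injective map $r_{\alpha+1}$. By the choice of $\lambda$, every lifting problem for a map in $\mathbb I$ against $r_\lambda$ factors through some $r_{\alpha+1}$. So $r_\lambda$ is an acyclic fibration.

Suppose that $Y_\lambda$ is cofibrant. Then $r_\lambda$ has a section $s$. Choose $\alpha<\lambda$ such that the set $s(Y_0)$ lies in the image of $Z_\alpha$. Consider the cofibration
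\[
Y_\alpha\longrightarrow Z':=Y_\alpha\cup_{Z_\alpha}Z_\lambda
\]
and the induced map $Z'\to Y_\lambda$. In $Z'$, the point $s(y)$ is identified with $y\in Y_\alpha$ for every $y\in Y_0$. So the identity of $Y_\alpha$, together with $s$ on the cones over the remaining circles, defines a section $Y_\lambda\to Z'$ under $Y_\alpha$. Hence $Y_\alpha\to Y_\lambda$ is a retract of a cofibration. Collapsing all circles except one outside $Y_\alpha$ exhibits $c(*)\to c(S^1)$ as a retract of $Y_\alpha\to Y_\lambda$. This contradicts part 1.

\emph{Part 3.} Let $B_0\to T$ be an acyclic cofibration with $T$ fibrant, and suppose that $T$ is q-fibrant. The space $B_0$ arises from its lower stratum by attaching $[-1,1]\times c(*)$ along $[-1,1]\times\{0\}$. The inclusion $B_0\to B$ is a pushout of
\[
[-1,1]\times c(*)\ \cup\ D^2\times\{0\}\longrightarrow D^2\times c(*).
\]
So over the fixed poset it is an acyclic q-cofibration with q-cofibrant source, and $B_0\to T$ extends to $B$.

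Let $X_2$ be $B_0$ with ladders attached along $B(\{1\})$ and $B(\{-1\})$, with circles $C_n^+$ and $C_n^-$. The pushout $X_2\to Y:=X_2\cup_{B_0}T$ is a categorical equivalence. For each of the circles $\Sigma$, let $\rho_\Sigma\colon Y\to\Sigma$ collapse everything else to the attaching point $*$. For an exit path $\delta$ in $Y$, the path $\rho_\Sigma\delta$ is a loop for all but at most one $\Sigma$, and so it has a degree.

A set containing at most one point from each $\Sigma\setminus\{*\}$, and no other points, is closed in the upper stratum of $Y$. Hence a compact subset of that stratum meets only finitely many $\Sigma\setminus\{*\}$. Applying this to the track of the end point shows that a homotopy of exit paths changes only finitely many degrees.

There is an exit path in $X_2\cup_{B_0}B$ that, at each height $1/n$, goes around $C_n^+$, along half of $S^1\times\{1/n\}$, around $C_n^-$, and back. Its image in $Y$ has nonzero degree on every circle.

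On the other hand, an exit path in $X_2$ meets only finitely many circles of at least one ladder. This is clear if it does not start at $a$. If it does, an initial segment avoids the axis, which separates the two ladders in the upper stratum of $X_2$, and the rest of the path stays away from $a$. This contradicts Lemma~\ref{lem:exit}.
\end{proof}

\appendix

\section{An elementary factorization lemma}\label{app:strom}

\begin{proof}[Proof of Lemma~\ref{lem:strom}]
Let $f\colon A\to X$ be the given map. Put
\[
V=\{(t,a,\omega)\in[0,1)\times A\times X^I\mid\omega(s)=f(a)\text{ for all }s\ge t\},
\qquad N=V\sqcup(\{1\}\times X).
\]
Let $t\colon N\to I$ be the first coordinate, and set $\pi(t,a,\omega)=\omega(0)$ and $\pi(1,x)=x$. As in Milnor's join, give $N$ the coarsest topology for which $t$ and $\pi$ are continuous and the open subsets of $V$ are open. A map $\ell$ into $N$ is then continuous exactly if $t\ell$, $\pi\ell$ and $\ell\colon\{t\ell<1\}\to V$ are. Stratify $N$ through $\pi$. The formulas
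\begin{gather*}
\iota(a)=(0,a,\mathrm{const}),\qquad\rho(t,a,\omega)=a,\\
R((t,a,\omega),s)=\bigl(\max\{0,t-s\},\ a,\ \omega(\min\{1,\,\cdot+s\})\bigr)
\end{gather*}
prove part 2.

For part 1, let $S\to T$ be an NDR map with data $(u,h)$, and let $(\alpha\colon S\to N,\ \beta\colon T\to X)$ be a lifting problem. Suppose that $b\in T$ satisfies $u(b)<1$ and $\alpha h_1(b)=(t,a,\omega)$ with $t+2u(b)<1$. Put $\ell(b)=(t+2u(b),a,\omega')$, where
\[
\omega'(s)=\begin{cases}\beta h\bigl(b,\ s/(2u(b))\bigr),& s<2u(b),\\ \omega(s-2u(b)),& s\ge2u(b).\end{cases}
\]
The two pieces match, since $\omega(0)=\beta h_1(b)$. For all other $b$, put $\ell(b)=(1,\beta(b))$.

Then $\pi\ell=\beta$ and $\ell|_S=\alpha$. The function $t\ell$ equals $\min\{1,t\alpha h_1+2u\}$ on $\{u<1\}$ and $1$ on $\{u>\frac12\}$, so it is continuous. The path $\omega'$ depends continuously on $b$. At points with $u(b)=0$ this holds because $h(b,-)$ is constant and $I$ is compact. So $\ell$ is a continuous lift.

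Lifting against the NDR maps $\emptyset\to X$ and $N\times\partial I\to N\times I$ shows that $\pi$ is a homotopy equivalence.
\end{proof}

\section{An exit path that does not come from the ladder}\label{app:gamma}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Put $Z=X\cup_{c(*)}B$, a compact metrizable space. Suppose that $H\colon I\times I\to Z$ is a homotopy of exit paths $H_s=H(s,-)$, with $H_0=\gamma$ and $H_1$ in $X$. Let $\rho_n\colon Z\to C_n$ collapse everything outside $C_n$ to the attaching point.

We first show that the starting point cannot move. The compact set $H(I\times\{1\})$ avoids $a$, so it avoids $C_n$ for large $n$. For these $n$, the paths $\rho_nH_s$ form a homotopy of loops. They have nonzero degree because $\rho_n\gamma$ does. So the image of each $H_s$ meets $C_n$ for all large $n$, and therefore contains $a$. As $H_s$ is an exit path, $H_s(0)=a$.

Consequently there is $\varepsilon>0$ such that $H(I\times[0,\varepsilon])$ avoids the axis. On the upper stratum minus the axis, define a map $\vartheta$ to $S^1$ by $\vartheta(z,t)=z/|z|$ on $B$ and $\vartheta=1$ on $X$. Lift $\vartheta H$ to
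\[
\Theta\colon I\times(0,\varepsilon]\to\mathbb R,\qquad e^{2\pi i\Theta}=\vartheta H,\qquad\Theta(1,-)=0.
\]
The function $\Theta$ takes integer values on $H^{-1}(C_n)$.

Let $n$ be so large that $C_n$ avoids $H(I\times[\varepsilon,1])$. The set $F_n=H^{-1}(C_n)\cap\{\Theta=0\}$ is closed in $I\times[0,\varepsilon]$. Define $\varphi_n\colon I\times[0,\varepsilon]\to C_n$ to be $\rho_nH$ on the open set $\{|\Theta|<1\}$, and to be the attaching point outside $F_n$. On the overlap $H$ avoids $C_n$, so the two definitions agree. Thus $\varphi_n$ is a homotopy of loops.

The loop $\varphi_n(1,-)$ has the degree of $\rho_nH_1$, which is nonzero. But $\gamma$ winds once around the axis between consecutive circles, so $\Theta(0,-)$ takes different values while $\gamma$ goes around different circles. Hence $\varphi_n(0,-)$ is constant for all but at most one $n$. This is a contradiction.
\end{proof}

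\end{document}
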